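\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{All moments of the model problem for multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soundararajan and Zaman found the order of magnitude of $\E[|A(N)|^{2q}]$ for $0\le q\le 1$, where $A(N)$ is a Gaussian model for the partial sums of a random multiplicative function. We prove an asymptotic formula that holds uniformly for all real $q>-1$, which is the whole range in which the moment is finite. The formula describes the transition at $q=1$, and it allows $q$ to grow arbitrarily fast with $N$. For large real $q$ we also obtain a complete asymptotic expansion, uniform in $N\ge1$, and the order of magnitude of the $2q$-th moment of every linear combination of the $A(n)$.
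\end{abstract}

\maketitle

\section{Introduction}

Let $X(1),X(2),\dots$ be independent standard complex Gaussians, and define $A(n)$ by
\[
\exp\Big(\sum_{k\ge1}\frac{X(k)}{\sqrt k}z^k\Big)=\sum_{n\ge0}A(n)z^n .
\]
Soundararajan and Zaman studied $A(N)$ as a model for Harper's work \cite{H1} on Helson's conjecture. Their main result \cite[Theorem 2.1]{SZ} is
\begin{equation}\label{SZ}
\E[|A(N)|^{2q}]\asymp\big(1+(1-q)\sqrt{\log N}\big)^{-q}\qquad(N\ge1,\ 0\le q\le1).
\end{equation}
In Theorem \ref{main} we replace \eqref{SZ} by an asymptotic formula and remove the restriction on $q$. We begin with two consequences. Let $\Phi$ be the standard normal distribution function. For real $q\ge1$ put
\[
\cG(N,q)=\binom{N+q-1}{N}^{2q}\Big/\binom{qN+q^2-1}{qN},
\]
where the binomial coefficients are defined through the Gamma function.

\begin{corollary}\label{cor}
For all integers $N\ge1$ and all real $q\ge1$,
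\[
\E[|A(N)|^{2q}]=\cG(N,q)\exp\big(\tfrac12+O(1/q)\big),
\]
with an absolute implied constant. If instead $q=1+\lambda/\sqrt{\log N}$ with $\lambda\in\mathbb R$ fixed, then $\E[|A(N)|^{2q}]\to2e^{\lambda^2}\Phi(\sqrt2\lambda)$ as $N\to\infty$.
\end{corollary}

The upper bound in \eqref{SZ} was found independently by Najnudel, Paquette and Simm \cite{NPS}, who call the model holomorphic multiplicative chaos. The closest later work is that of Atherfold and Najnudel \cite{AN}. They determined the limiting distribution of $(\log N)^{1/4}A(N)$, and hence the asymptotics of the moments for each fixed $0<q<1$. We use their limit law when $q$ stays below $1$. Gorodetsky and Wong \cite{GW} proved the corresponding law for Steinhaus multiplicative functions, and non-Gaussian versions of the model are studied in \cite{GZ,Guo}. A limit law alone does not determine the moments as $q\to1$ or for $q>1$, since these come from rare events. For the high moments of Steinhaus sums, Harper \cite{H2} gave estimates that are sharp up to a factor $e^{O(q^2)}$. The first part of Corollary \ref{cor} is an analogue in which the uncertainty is $e^{O(1/q)}$.

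When $q$ is a positive integer, $\E[|A(N)|^{2q}]$ counts the $q\times q$ matrices of non-negative integers whose rows and columns all sum to $N$; see \cite{DG,NPS}. In that case $\cG(N,q)$ is Good's estimate \cite{Good} for the count. As $q\to\infty$ through the integers, the factor $\sqrt e$ agrees with the formulas of Canfield and McKay \cite{CM} for $N\ge Cq/\log q$ and of Greenhill and McKay \cite{GM} for $N=o(\sqrt q)$. For other $q$ there is no such count, and our method is different. It rests on a symmetry of the $2q$-th moment under the M\"obius group of the disc.

Several of the tools have a history. The integration by parts in Section \ref{s:ibp} identifies a Stein kernel for $A(N)$, in the spirit of \cite{NP}. Tilting at a point and applying Kahane's inequality is a standard approach to moments of multiplicative chaos \cite{RV,KW}, and splitting into independent pieces to bound negative moments goes back at least to \cite{Mol}. Proposition \ref{high} should be compared with the work of Assiotis and Najnudel \cite{AsN} on supercritical moments for the circular $\beta$-ensemble. The M\"obius symmetry is a holomorphic relative of the conformal covariance of Liouville theory \cite{DKRV}. Our way of recentring a random function resembles the treatment of Pickands' constant in \cite{DY}, and \eqref{minimal} is the argument behind the minimal invariant space of \cite{AFP}.

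\section{Preliminaries}

We first state the results in full, and then collect the facts that we quote.

\begin{theorem}\label{main}
There is a continuous function $\kappa:[1,\infty)\to(0,\infty)$, with $\kappa(1)=2$ and $\kappa(q)\to\sqrt e$ as $q\to\infty$, for which the following holds. As $N\to\infty$, uniformly for all real $q>-1$,
\[
\frac{\E[|A(N)|^{2q}]}{\Phi\big((q-1)\sqrt{2\log N}\big)}\sim
\begin{cases}
2\,\Gamma(1+q)\Gamma(2-q)\,(\pi\log N)^{\frac{1-q}2}N^{(q-1)^2}&\text{if }q\le1,\\[2pt]
\kappa(q)\,\cG(N,q)&\text{if }q\ge1.
\end{cases}
\]
For $q\le-1$ and $N\ge 1$ the moment is infinite.
\end{theorem}

The function $\kappa$ is given by \eqref{kappa} and \eqref{gamma}. We have no closed form for it; at the integers it encodes the volumes of the Birkhoff polytopes. We also claim no rate of convergence in Theorem \ref{main}. For large $q$, however, much more is true.

\begin{theorem}\label{large}
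There are real constants $c_{ij}$ such that for each $J\ge1$, uniformly for integers $N\ge1$ and real $q\ge1$,
\begin{equation}\label{expansion}
\log\frac{\E[|A(N)|^{2q}]}{\cG(N,q)}=\sum_{\substack{i,j\ge0\\ i+j<J}}\frac{c_{ij}}{q^i\,(N(N+q))^j}+O_J(q^{-J}).
\end{equation}
The first of them are $c_{00}=\frac12$, $c_{10}=-\frac32$ and $c_{01}=\frac56$.
\end{theorem}

Write $\D$ for the unit disc and $d^2w$ for area measure.

\begin{theorem}\label{general}
There is an absolute constant $q_0$ such that for all real $q\ge q_0$ and all finitely supported complex sequences $(c_n)_{n\ge0}$,
\[
\E\Big[\Big|\sum_nc_nA(n)\Big|^{2q}\Big]\asymp\frac{q^2-1}{\pi}\int_\D\Big|\sum_nc_n\binom{n+q-1}{n}w^n\Big|^{2q}(1-|w|^2)^{q^2-2}\,d^2w,
\]
with absolute implied constants.
\end{theorem}

Put $G(z)=\sum_kX(k)z^k/\sqrt k$ and $F=e^G$. Almost surely these functions are analytic in $\D$, and their laws are invariant under rotations of $z$. The $A(n)$ are orthonormal \cite[Section 2]{SZ}. We have $\E[G(z)G(w)]=0$ and $\E[G(z)\overline{G(w)}]=-\log(1-z\bar w)$, so for real $\alpha_i$,
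\begin{equation}\label{product}
\E\Big[\prod_i|F(z_i)|^{2\alpha_i}\Big]=\prod_{i,j}|1-z_i\bar z_j|^{-\alpha_i\alpha_j}.
\end{equation}
To \emph{tilt} by a positive random variable $U$ is to pass to the measure $U\,d\P/\E[U]$. By the Cameron--Martin theorem, tilting by the product in \eqref{product} has the same effect on the law of $G(z)$ as adding $-\sum_i\alpha_i\log(1-\bar z_iz)$.

Besides \eqref{SZ} we quote three results. Throughout, $\cN$ is a standard real Gaussian independent of everything else, and $B$ is a Brownian motion with $B_0=0$ and $\E[B_t^2]=2t$.

\begin{lemma}[{\cite[Theorem 1]{AN}}]\label{law}
As $N\to\infty$, the variable $\sqrt{\pi\log N}\,|A(N)|^2$ converges in distribution to the law on $(0,\infty)$ with density $(1+x)^{-2}$.
\end{lemma}

\begin{lemma}[Ballot estimate; {\cite{H1}, \cite[Lemma 2.3]{SZ}}]\label{ballot}
For $a\ge1$ and integers $n\ge0$, the probability that $B_j\le a$ for $j=0,1,\dots,n$ is $\asymp\min(1,a/\sqrt{n+1})$.
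\end{lemma}

For a positive random variable $Z$ and $s\ne0$, write $[Z]_s=\E[Z^s]^{1/s}$.

\begin{lemma}[Kahane]\label{kahane}
Let $Y$ and $Y'$ be centred, piecewise continuous Gaussian fields on a finite union of bounded intervals, and let $\nu\neq0$ be a finite measure there. Put $Z=\int e^{Y-\E[Y^2]/2}d\nu$, and define $Z'$ likewise. Suppose that the covariance of $Y$ is everywhere at most that of $Y'$ plus a constant $c\ge0$. Then $[Z]_s\ge e^{-c(1-s)/2}[Z']_s$ for all non-zero $s<1$.
\end{lemma}

\begin{proof}
Kahane's inequality (\cite{Kah}, \cite[Theorem 2.1]{RV}) gives $\E[\varphi(Z)]\le\E[\varphi(e^{\sqrt c\,\cN-c/2}Z')]$ for convex $\varphi$ of polynomial growth. Take $\varphi(x)=\pm(x+\epsilon)^s$ and let $\epsilon\to0$.
\end{proof}

Part I treats bounded $q$. Part II treats large $q$, and its three propositions use neither Part I nor the results just quoted.

\bigskip
\begin{center}{\bf Part I: Bounded exponents}\end{center}

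\section{Deducing Theorem \ref{main} from three propositions}\label{s:deduce}

\begin{proposition}\label{low}
Fix $0<\delta<1$. As $N\to\infty$, uniformly for $-1<q\le1-\delta$,
\[
\E[|A(N)|^{2q}]\sim\Gamma(1+q)\Gamma(1-q)(\pi\log N)^{-q/2}.
\]
For $q\le-1$ and $N\ge1$ the moment is infinite.
\end{proposition}

\begin{proposition}\label{window}
If $N\ge3$ and $q=1+s$ with $0<|s|\le\frac12$, then
\[
\E[|A(N)|^{2q}]=2\Phi\big(s\sqrt{2\log N}\big)N^{s^2}(\log N)^{\max(-s,0)/2}\exp\Big(O\Big(|s|\log\frac1{|s|}\Big)\Big).
\]
\end{proposition}

\begin{proposition}\label{high}
As $N\to\infty$, the quantity $N^{-(q-1)^2}\E[|A(N)|^{2q}]$ converges, locally uniformly in $q>1$, to a positive continuous function $\gamma(q)$.
\end{proposition}

By Stirling's formula, $\cG(N,q)\sim N^{(q-1)^2}\Gamma(q^2)\Gamma(q)^{-2q}q^{1-q^2}$ uniformly for bounded $q\ge1$. Accordingly we set $\kappa(1)=2$ and
\begin{equation}\label{kappa}
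\kappa(q)=\gamma(q)\,\Gamma(q)^{2q}q^{q^2-1}/\Gamma(q^2)\qquad(q>1).
\end{equation}
Letting $N\to\infty$ in Proposition \ref{window} shows that $\kappa$ is continuous at $1$.

It suffices to prove Theorem \ref{main} along sequences with $N\to\infty$ and $q\to q_*\in[-1,\infty]$. If $q_*<1$, use Proposition \ref{low} and the relation $\Phi(-\sqrt2x)\sim e^{-x^2}/(2\sqrt\pi x)$ as $x\to\infty$. If $q_*=1$, use Proposition \ref{window}; the case $q=1$ is trivial. If $1<q_*<\infty$, use Proposition \ref{high}.

This proves Theorem \ref{main} for bounded $q$. It follows that the left side of \eqref{expansion} is $O_Q(1)$ for $1\le q\le Q$ and all large $N$. By continuity in $q$ the same holds for the finitely many remaining $N$. So Theorem \ref{large} needs proof only when $q$ is large in terms of $J$, and this is done in Part II. That theorem gives $\kappa(q)=\sqrt e+O(1/q)$, and it settles the last case $q_*=\infty$. Corollary \ref{cor} follows from the two theorems.

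\section{Plan for the proofs of the three propositions}\label{s:ibp}

Each proof compares $|A(N)|^2$ with an average. For integers $n\ge1$ and real $K\ge1$, put
\[
V_n=\frac1n\sum_{m<n}|A(m)|^2,\qquad
W_K=\frac1K\sum_{m\ge0}|A(m)|^2r^{2m}=\frac1{2\pi K}\int_{-\pi}^{\pi}|F(re^{i\theta})|^2d\theta,
\]
where $r=\sqrt{1-1/K}$. Both $V_N$ and $W_N$ are at least $1/N$ and have finite moments of all orders. Also $V_N\le eW_N$.

\begin{proposition}\label{compare}
The following hold uniformly for $N\ge1$.
\begin{enumerate}
\item[(i)] If $|q-1|\le\frac12$, then $\E[|A(N)|^{2q}]=e^{O(|q-1|)}\E[W_N^q]$.
\item[(ii)] If $p>0$, then $\E[V_N^{-p}]\ll_p\E[W_N^{-p}]$.
\item[(iii)] If $1\le q\le Q$, then $\E[|A(N)|^{4q}W_N^{-q}]\ll_Q\E[W_N^q]\ll_Q\E[|A(N)|^{2q}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar\partial_k=\partial/\partial\overline{X(k)}$. Gaussian integration by parts reads $\E[X(k)\Psi]=\E[\bar\partial_k\Psi]$. From $F=e^G$ we have
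\[
nA(n)=\sum_{k\le n}\sqrt k\,X(k)A(n-k),\qquad \bar\partial_kA(n)=0,\qquad\sqrt k\,\bar\partial_k\overline{A(n)}=\overline{A(n-k)},
\]
with $A(m)=0$ for $m<0$. Let $U$ be $V_N$ or $W_N$. By Cauchy--Schwarz, $\sqrt k\,|\bar\partial_kU|\le U$. In $\E[|A(n)|^{2p}U^s]$, substitute the first identity for one factor $A(n)$ and integrate by parts. Since $\sum_{m<n}|A(m)|\le n\sqrt{V_n}$, we obtain for $p\ge1$ and real $s$
\begin{equation}\label{ibp}
\big|\E[|A(n)|^{2p}U^s]-p\,\E[V_n|A(n)|^{2p-2}U^s]\big|\le|s|\,\E[V_n^{1/2}|A(n)|^{2p-1}U^s].
\end{equation}
For $0<q<1$ the same computation gives
\[
\E[|A(N)|^2(|A(N)|^2+\epsilon)^{q-1}]\ge q\,\E[V_N(|A(N)|^2+\epsilon)^{q-1}].
\]
Letting $\epsilon\to0$ here, and taking $s=0$ in \eqref{ibp}, we find
\begin{equation}\label{stein}
\E[|A(N)|^{2q}]\ge q\,\E[V_N|A(N)|^{2q-2}]\quad\text{for }q>0,\text{ with equality if }q\ge1.
\end{equation}

Now put $a_n=\E[|A(n)|^2U^s]$ and $v_n=\E[V_nU^s]$. The case $p=1$ of \eqref{ibp} gives $|a_n-v_n|\le|s|\sqrt{a_nv_n}$, and so
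\begin{equation}\label{av}
e^{-|s|}\le a_n/v_n\le e^{|s|}.
\end{equation}
Let $\beta=e^{|s|}-1$. The ratio $v_{n+1}/v_n=1+(a_n/v_n-1)/(n+1)$ then lies between $(1+1/n)^{-\min(\beta,1)}$ and $(1+1/n)^\beta$. Hence
\[
|\log(v_n/v_N)|\le\beta|\log(n/N)|,\qquad v_n/v_N\le\max\big(N/n,(n/N)^\beta\big).
\]
We have $W_N=\sum_{n\ge1}\pi_nV_n$ with $\pi_n=nN^{-2}(1-1/N)^{n-1}$. These weights sum to $1$, and they satisfy $\sum\pi_n\max(n/N,N/n)\le3$ and $\sum\pi_n(n/N)^\beta\ll_\beta1$. Using Jensen's inequality when $\beta\le1$, we conclude that
\begin{equation}\label{wv}
\E[W_NU^s]\ll_Sv_N\quad(|s|\le S),\qquad\E[W_NU^s]=e^{O(|s|)}v_N\quad(|s|\le\tfrac12).
\end{equation}

For almost surely positive $Z$ and $Z'$, Jensen's inequality under the tilt by $Z'^q$ gives
\begin{equation}\label{jensen}
\frac{\E[Z^q]}{\E[Z'^q]}\ge\Big(\frac{\E[ZZ'^{q-1}]}{\E[Z'^q]}\Big)^q
\end{equation}
if $q\ge1$ or $q<0$, and the reverse inequality if $0<q<1$. Apply this to the three pairs
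\[
(Z,Z')=(|A(N)|^2,W_N),\quad(W_N,V_N),\quad(V_N,|A(N)|^2).
\]
By \eqref{stein}--\eqref{wv}, the three left sides are all at least $e^{-C|q-1|}$ if $1\le q\le\frac32$, and all at most $e^{C|q-1|}$ if $\frac12\le q<1$. Their product is $1$, so each of them is $e^{O(|q-1|)}$. This proves (i).

The second pair with $q=-p$, together with \eqref{wv}, gives (ii). The first pair, with \eqref{av} and \eqref{wv}, gives the second bound in (iii). Finally, let $\rho$ be the $L^{2q}$ norm of $|A(N)|^2/W_N$ under the tilt by $W_N^q$. Take $n=N$, $p=2q$, $s=-q$ and $U=W_N$ in \eqref{ibp}. Since $V_N\le eW_N$, H\"older's inequality yields $\rho\le2eq+q\sqrt{e\rho}$. Thus $\rho\ll_Q1$, which completes (iii).
\end{proof}

To apply Lemma \ref{kahane}, write $W_K=\frac1{2\pi}\int_{-\pi}^\pi e^{Y_K(\theta)-\log K}d\theta$, where $Y_K(\theta)=2\Re G(re^{i\theta})$. This field is stationary, with variance $2\log K$ and covariance
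\begin{equation}\label{cov}
C_K(\theta)=-2\log|1-r^2e^{i\theta}|=-2\log\big(\operatorname{dist}(\theta,2\pi\mathbb Z)+1/K\big)+O(1).
\end{equation}

\section{Proof of Proposition \ref{low}}

\begin{lemma}\label{negative}
Put $\widetilde W_K=\sqrt{1+\log K}\,W_K$. Uniformly for real $K\ge1$, we have $\E[\widetilde W_K^{1/2}]\ll1$, and $\E[\widetilde W_K^{-p}]\ll_p1$ for every $p>0$.
\end{lemma}

\begin{proof}
By \eqref{SZ} and Proposition \ref{compare}(i), $\E[\widetilde W_K^q]\asymp1$ for $q\in\{\frac12,\frac34\}$ and integers $K$. Since $KW_K$ increases with $K$, this extends to real $K$. H\"older's inequality then gives an absolute $c>0$ with $\P[\widetilde W_K\ge c]\ge c$.

Let $m\ge2$ be an integer and $K\ge m$. For $0\le i<m$, let $Y^{(i)}$ be independent copies of $Y_{K/m}$, and let $W^{(i)}$ be the corresponding copies of $W_{K/m}$. Define
\[
Y'(\theta)=\sqrt{2\log m}\,\cN+Y^{(i)}(2\pi m\theta)\qquad\text{for }\theta\in[2i/m,(2i+1)/m].
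\]
By \eqref{cov}, on the union of these intervals the covariance of $Y_K$ is at most that of $Y'$ plus an absolute constant. Discarding the rest of the circle and using Lemma \ref{kahane}, we get
\[
\E[W_K^{-p}]\ll_p\E\Big[\Big(\frac{e^{\sqrt{2\log m}\,\cN}}{m^2}\sum_iW^{(i)}\Big)^{-p}\Big]\le m^{p^2+2p}\,\E\big[(\max_iW^{(i)})^{-p}\big].
\]
Write $u(K)=\E[\widetilde W_K^{-p}]$. Separating the event that $\widetilde W^{(i)}<c$ for all $i\ge1$, we obtain
\[
u(K)\ll_pm^{p^2+2p}\big(c^{-p}+(1-c)^{m-1}u(K/m)\big).
\]
For a large $m=m(p)$ this gives $u(K)\le O_p(1)+\frac12u(K/m)$. Since $u(K)\le m^p$ for $K\le m$, the function $u$ is bounded.
\end{proof}

Let $N\ge2$ and $Z_N=(\pi\log N)^{1/4}A(N)$. As in \cite[Section 9]{SZ}, condition on the $X(k)$ with $k\le N/2$. Then $A(N)$ is a constant plus $\sum_{N/2<k\le N}X(k)A(N-k)/\sqrt k$. So $Z_N$ is conditionally a complex Gaussian, with variance $v\ge\frac12\sqrt{\pi\log N}\,V_{\lceil N/2\rceil}$. By Proposition \ref{compare}(ii) and Lemma \ref{negative}, its density $p_N$ on $\mathbb C$ satisfies
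\[
0<p_N\ll\E[v^{-1}]\ll1,\qquad|\nabla p_N|\ll\E[v^{-3/2}]\ll1.
\]
In particular the moments with $q\le-1$ are infinite, as they also are for $A(1)=X(1)$.

The density $p_N$ is radial. By Lemma \ref{law} and the Arzel\`a--Ascoli theorem, $p_N(z)\to\pi^{-1}(1+|z|^2)^{-2}$ locally uniformly. Hence for fixed $R\ge1$, uniformly in $q>-1$,
\[
\E\big[|Z_N|^{2q}\ind_{|Z_N|^2\le R}\big]\sim\int_0^R\frac{x^q\,dx}{(1+x)^2}.
\]
If $q\le1-\delta$, the rest of the moment is at most $R^{-\delta/2}\E[|Z_N|^{2-\delta}]\ll_\delta R^{-\delta/2}$, by \eqref{SZ}. The integral over $(R,\infty)$ obeys the same bound. The complete integral equals $\Gamma(1+q)\Gamma(1-q)\ge1$, so the proposition follows on letting $R\to\infty$.\hfill\qed

\section{Proof of Proposition \ref{window}}

By Proposition \ref{compare}(i) it is enough to estimate $\E[W_N^{1+s}]$. We reduce this to a question about a random walk. Let $n=\lfloor\log N\rfloor$. For $0\le j\le n$ let $Y^{(j)}$ be a copy of $Y_{Ne^{-j}}$, and let $W^{(j)}$ be the corresponding copy of $W_{Ne^{-j}}$. Take these independent of each other and of $B$, and set $\Sigma=\sum_{j=0}^ne^{B_j}W^{(j)}$.

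\begin{lemma}\label{walk}
For $0<|s|\le\frac12$ we have $\E[W_N^{1+s}]=e^{O(|s|)}\E[\Sigma^s]$.
\end{lemma}

\begin{proof}
By rotation invariance and tilting,
\[
\E[W_N^{1+s}]=\E[e^{Y_N(0)-\log N}W_N^s]=\E[Z^s],\qquad Z=\frac1{2\pi}\int_{-\pi}^\pi e^{Y_N(\theta)-\log N}e^{C_N(\theta)}d\theta.
\]
We must show that $[Z]_s\asymp[\Sigma]_s$.

Let $I_j=\{\pi e^{-j-1}<|\theta|\le\pi e^{-j}\}$ for $j<n$, and $I_n=\{|\theta|\le\pi e^{-n}\}$. On $I_j$ put $Y'(\theta)=B_j+Y^{(j)}(e^j\theta/2)$. Its covariance is $-2\log(|\theta-\theta'|+1/N)+O(1)$ within $I_j$. Between $I_j$ and $I_k$ with $k>j$ the covariance is $2j$, and there $|\theta-\theta'|+1/N\ll e^{-j}$. So the covariance of $Y'$ is at most that of $Y_N$ plus $O(1)$. Moreover $e^{C_N}\ll e^{2j}$ on $I_j$, so the analogue of $Z$ for $Y'$ is $\ll\sum_je^{2j}e^{B_j-j}e^{-j}W^{(j)}=\Sigma$. Lemma \ref{kahane} gives $[Z]_s\ll[\Sigma]_s$.

For the other direction keep only the intervals $[e^{-j},2e^{-j}]$ with $0\le j\le n$. On the $j$-th interval put $Y''(\theta)=B_j+Y^{(j)}(2\pi e^j\theta)$. That interval lies at distance $\gg e^{-j}$ from all later ones. So by \eqref{cov} the covariance of $Y_N$ is at most that of $Y''$ plus $O(1)$. Now $e^{C_N}\asymp e^{2j}$ on the $j$-th interval, and $2\pi e^j\theta$ runs over a full period. The analogue of $Z$ for $Y''$ is therefore $\asymp\Sigma$, and Lemma \ref{kahane} gives $[Z]_s\gg[\Sigma]_s$.
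\end{proof}

Let $H=\max(B_0,B_1,\dots,B_n)$, and let $\E_s$ denote expectation under the tilt by $e^{sH}$. Put $\omega=1$ if $s>0$ and $\omega=(n+1)^{-1/2}$ if $s<0$. Set $\rho_j=\omega^{1/2}(n-j+1)^{1/4}$. We claim that
\begin{equation}\label{nearmax}
\sum_{j=0}^n(\rho_j+\rho_j^{-1})\,\E_s[e^{(B_j-H)/2}]\ll|s|^{-4}.
\end{equation}

If $s>0$, then $\E[e^{sH+(B_j-H)/2}]\le\E[e^{sB_j}]=e^{s^2j}$ and $\E[e^{sH}]\ge e^{s^2n}$. So the sum is $\ll\sum_{i\ge0}(i+1)^{1/4}e^{-s^2i}\ll s^{-4}$.

If $s<0$, then $sH+(B_j-H)/2\le-|s|(2H-B_j)$. Let $a\ge1$ and $l=\lfloor j/3\rfloor$. The inequality $2H-B_j\le a$ implies
\[
\max_{i\le l}B_i\le a,\quad\max_{i\le l}(B_{j-i}-B_j)\le a,\quad\max_{i\le n-j}(B_{j+i}-B_j)\le a,\quad|B_j|\le a,
\]
with $i$ running over non-negative integers. The first three events involve disjoint sets of increments. Given those increments, $B_j$ is Gaussian with variance at least $2j/3$. By Lemma \ref{ballot},
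\[
\P[2H-B_j\le a]\ll a^4(j+1)^{-3/2}(n-j+1)^{-1/2}.
\]
The same lemma gives $\E[e^{sH}]\gg(n+1)^{-1/2}$. Thus the sum in \eqref{nearmax} is
\[
\ll|s|^{-4}(n+1)^{3/4}\sum_{j=0}^n(j+1)^{-3/2}(n-j+1)^{-3/4}\ll|s|^{-4},
\]
and the claim is proved.

Let $H'=\max_{t\in[0,n]}B_t$, and consider $D_1=\Sigma e^{-H}/\omega$ and $D_2=e^{H'-H}$. For either choice of sign,
\[
D_1^{\pm1/2}\le\sum_je^{(B_j-H)/2}(W^{(j)}/\omega)^{\pm1/2};
\]
for the minus sign the term with $B_j=H$ already suffices. Lemma \ref{negative} gives $\E[(W^{(j)}/\omega)^{\pm1/2}]\ll\rho_j^{\mp1}$. Next, on $[j,j+1]$ we have $B_t\le\max(B_j,B_{j+1})+\zeta_j$, where $\zeta_j$ is the maximum of a Brownian bridge independent of $B_0,\dots,B_n$. Hence
\[
1\le D_2^{1/2}\le\sum_{j<n}\big(e^{(B_j-H)/2}+e^{(B_{j+1}-H)/2}\big)e^{\zeta_j/2}.
\]
By \eqref{nearmax} and independence, $\E_s[D_i^{\pm1/2}]\ll|s|^{-4}$ for $i=1,2$. H\"older's inequality gives $\E_s[D_i^{\pm s}]\le(C|s|^{-4})^{2|s|}$, while $\E_s[D_i^s]\,\E_s[D_i^{-s}]\ge1$. Therefore
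\[
\frac{\E[\Sigma^s]}{\omega^s\,\E[e^{sH'}]}=\frac{\E_s[D_1^s]}{\E_s[D_2^s]}=\exp\Big(O\Big(|s|\log\frac1{|s|}\Big)\Big).
\]

By the reflection principle, $\E[e^{sH'}]=2e^{s^2n}\Phi(s\sqrt{2n})$. The function $\log(e^{x^2/2}\Phi(x))$ has derivative $O(1+|x|)$, so replacing $n$ by $\log N$ costs a factor $e^{O(|s|)}$. Finally $\omega^s=e^{O(|s|)}(\log N)^{\max(-s,0)/2}$. With Lemma \ref{walk}, this proves the proposition.\hfill\qed

\section{Proof of Proposition \ref{high}}

Let $N\to\infty$ along any sequence, and let $q=q_N\to q_*>1$. We show that the normalized moment tends to a positive limit $\gamma(q_*)$ depending only on $q_*$. This implies both the locally uniform convergence and the continuity of $\gamma$. Implied constants in this section may depend on $q_*$ and on the exponents $p,\alpha,\beta$ below.

Put $r=\sqrt{1-1/N}$ and $z_x=re^{ix/N}$, and define
\[
f_N(x)=\frac{F(z_x)/F(r)}{(N(1-rz_x))^q},\qquad a_N=\frac1{2\pi}\int_{-\pi N}^{\pi N}f_N(x)e^{-ix}dx,\qquad m_N=\frac1{2\pi}\int_{-\pi N}^{\pi N}|f_N(x)|^2dx.
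\]
Let $\psi\ge0$ be measurable. In $\E[W_N^q\psi(|A(N)|^2/W_N)]$, rotation invariance lets us replace one factor $W_N$ by $|F(r)|^2/N$. Now tilt by $|F(r)|^{2q}$, which has mean $N^{q^2}$. This turns $F(z_x)/F(r)$ into $f_N(x)$. Hence it turns $W_N/|F(r)|^2$ into $m_N/N^2$ and $A(N)/F(r)$ into $r^{-N}a_N/N$. We obtain
\begin{equation}\label{rooted}
\E\big[W_N^q\,\psi(|A(N)|^2/W_N)\big]=N^{(q-1)^2}\E[m_N^{q-1}\psi(R_N)],\qquad R_N=r^{-2N}|a_N|^2/m_N.
\end{equation}

We first bound the contribution of large $x$. For $1\le T\le\pi N$, let $a_{N,T}$ and $m_{N,T}$ be the parts of the two integrals with $T<|x|\le2T$. Put $\rho=1-T/(4N)$. For such $x$, the numbers $|1-rz_x|$, $|1-\rho z_x|$, $1-r\rho$ and $1-\rho^2$ are all $\asymp T/N$. So \eqref{product} gives
\begin{equation}\label{three}
\E\big[|F(z_x)|^{2\alpha}|F(r)|^{2\beta}|F(\rho)|^{-2\alpha-2\beta}\big]\asymp T^{\alpha^2+\beta^2}.
\end{equation}
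Taking $\alpha=-\beta=p$ and using Minkowski's inequality,
\begin{equation}\label{pbig}
\E[m_{N,T}^p]\ll T^{p(2p+1-2q)}\qquad(p\ge1).
\end{equation}

Now let $0<p<1$ and $\Omega=|F(r)/F(\rho)|^2$. For bounded measurable $\varphi$, the orthonormality of the $A(n)$ and Bessel's inequality give
\[
\E\Big[\Big|\int_{-\pi}^{\pi}\varphi(\theta)F(re^{i\theta})\frac{d\theta}{2\pi}\Big|^2\Big]\le\int_{-\pi}^{\pi}|\varphi|^2\frac{d\theta}{2\pi}=\frac1N\,\E\Big[\int_{-\pi}^{\pi}|\varphi(\theta)F(re^{i\theta})|^2\frac{d\theta}{2\pi}\Big].
\]
The inequality between the outer terms survives the tilt by $|F(r)|^{-2}\Omega^{1-p}$. Indeed, that tilt multiplies $F$ by a deterministic function, which may be absorbed into $\varphi$. Together with \eqref{three}, this yields
\[
\E[|a_{N,T}|^2\Omega^{1-p}]\le\E[m_{N,T}\Omega^{1-p}]\ll T^{2-2q+p^2},\qquad\E[\Omega^{-p}]\ll T^{p^2}.
\]
By H\"older's inequality in the form $\E[Z^p]\le\E[Z\Omega^{1-p}]^p\,\E[\Omega^{-p}]^{1-p}$,
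\begin{equation}\label{psmall}
\E[|a_{N,T}|^{2p}]+\E[m_{N,T}^p]\ll T^{p(p+2-2q)}\qquad(0<p<1).
\end{equation}

Next we pass to the limit. The Gaussian process $g_N(x)=G(z_x)-G(r)$ satisfies $\E[|g_N(x)-g_N(x')|^2]\le|x-x'|^2$, so it is tight for locally uniform convergence. Since $N(1-rz_x)\to1-ix$, it converges in law to the continuous centred complex Gaussian process $g$ with $\E[g(x)g(x')]=0$ and
\[
\E[g(x)\overline{g(x')}]=\log(1-ix)+\log(1+ix')-\log(1-i(x-x')).
\]
Put $f(x)=(1-ix)^{-q_*}e^{g(x)}$. By Fatou's lemma, \eqref{psmall} also holds for the corresponding integrals of $f$. Taking $p$ small, we see that
\[
a=\lim_{j\to\infty}\frac1{2\pi}\int_{-2^j}^{2^j}f(x)e^{-ix}dx\qquad\text{and}\qquad m=\frac1{2\pi}\int_{\mathbb R}|f(x)|^2dx>0
\]
exist and are finite almost surely. By \eqref{psmall} the range $|x|>2^j$ is negligible in probability as $j\to\infty$, uniformly in $N$. Hence $(a_N,m_N)\to(a,m)$ in law.

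It remains to check uniform integrability. If $q_*<2$, use \eqref{psmall} with $q_*-1<p<\min(1,2q_*-2)$. If $q_*\ge2$, use \eqref{pbig} with $p=q_*-\frac34$. In either case the exponent of $T$ is negative, and the range $|x|\le1$ has bounded moments of all orders. Summing over dyadic $T$ gives $\E[m_N^p]\ll1$ for some $p>q_*-1$. So $m_N^{q-1}$ is uniformly integrable. By \eqref{rooted} and Proposition \ref{compare}(iii), $\E[m_N^{q-1}R_N^{2q}]\ll1$. By Cauchy--Schwarz, $m_N^{q-1}R_N^q$ is then uniformly integrable too. Since $r^{-2N}\to e$, the case $\psi(x)=x^q$ of \eqref{rooted} gives
\begin{equation}\label{gamma}
N^{-(q-1)^2}\E[|A(N)|^{2q}]\longrightarrow\gamma(q_*):=e^{q_*}\,\E\big[|a|^{2q_*}/m\big]<\infty.
\end{equation}
Finally, the second bound in Proposition \ref{compare}(iii) shows that $\gamma(q_*)\gg\E[m^{q_*-1}]>0$.\hfill\qed

\bigskip
\begin{center}{\bf Part II: Large exponents}\end{center}

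\section{Deducing Theorems \ref{large} and \ref{general} from three propositions}

For large $q$ the moment comes from functions $F$ that resemble a multiple of $(1-\bar wz)^{-q}$ for some $w\in\D$. We locate $w$ as the maximum of $|F(w)|(1-|w|^2)^{q/2}$, and move it to the origin by a M\"obius map. This gives an exact formula in which the random function is again Gaussian.

Let $q>4$, and let $d\mu(w)=\pi^{-1}(1-|w|^2)^{-2}d^2w$ be the invariant measure on $\D$. For analytic $f$ put $f_\alpha(z)=f(e^{i\alpha}z)$ and
\[
T_wf(z)=\frac{(1-|w|^2)^{q/2}}{(1-\bar wz)^q}\,f\Big(\frac{z-w}{1-\bar wz}\Big).
\]
Let $\ell(f)=\sum_nc_nf^{(n)}(0)/n!$, where $(c_n)$ is finitely supported and non-zero. Define
\[
I=(q^2-1)\int_\D|\ell(T_w1)|^{2q}d\mu(w),\qquad
\|f\|^{2q}=\frac{q^2-1}{I}\int_\D\int_0^{2\pi}|\ell(T_wf_\alpha)|^{2q}\frac{d\alpha}{2\pi}\,d\mu(w).
\]
Then $\|\cdot\|$ satisfies the triangle inequality, and $\|1\|=1$. The number $I$ is the right side in Theorem \ref{general}. When $\ell(F)=A(N)$, it is a Beta integral and equals $\cG(N,q)$.

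For analytic $g$ with $g(0)=0$, put $h_g(z)=|e^{g(z)}|(1-|z|^2)^{q/2}$. Set $\chi(g)=1/m$ if $h_g$ attains its supremum at exactly $m<\infty$ points, one of which is $0$. Otherwise set $\chi(g)=0$. Finally put
\[
G_0(z)=G(z)-X(1)z,\qquad F_0(z)=e^{G_0(z)}=\sum_{k\ge0}A_0(k)z^k,\qquad D=\frac{q^2-2|X(2)|^2}{q^2-1}.
\]

\begin{proposition}\label{exact}
We have $\E[|\ell(F)|^{2q}]=I\cdot\E\big[\chi(G_0)D\|F_0\|^{2q}\big]$, and $D\ge0$ whenever $\chi(G_0)>0$.
\end{proposition}

Fix an integer $K\ge2$. Let $P_K=\sum_{k\le K}A_0(k)z^k$, and let $\cB$ be the event that $|X(k)|\le\log q$ for $2\le k\le K$. In the next two propositions $q$ is large in terms of $K$.

\begin{proposition}\label{truncate}
Uniformly in $\ell$, we have $\E[\chi(G_0)D\|F_0\|^{2q}]\asymp1$ and
\[
\E\big[\chi(G_0)D\|F_0\|^{2q}\big]=\E\big[\ind_\cB D\|P_K\|^{2q}\big]+O_K(q^{(1-K)/2}).
\]
\end{proposition}

\begin{proposition}\label{taylor}
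There is a real polynomial $Q_K$, depending only on $K$ and with $Q_K(0,0)=\sqrt e$, such that when $\ell(F)=A(N)$ we have, uniformly for $N\ge1$,
\[
\E\big[\ind_\cB D\|P_K\|^{2q}\big]=Q_K\Big(\frac1q,\frac1{N(N+q)}\Big)+O_K(q^{-K/2}).
\]
\end{proposition}

Theorem \ref{general} is immediate from the first two propositions. For Theorem \ref{large}, take $K=2J+1$ and expand the logarithm, noting that $1/(N(N+q))\le1/q$. This gives \eqref{expansion} with $c_{00}=\frac12$. The behaviour as $q\to\infty$ for each fixed $N$ determines the coefficients, so they do not depend on $J$.

To find $c_{10}$ and $c_{01}$, let $q\to\infty$ through the integers. Then
\[
\cG(N,q)=\frac{(qN)!}{N!^{2q}}\prod_{j<N}\Big(1+\frac jq\Big)^{2q}\prod_{j<qN}\Big(1+\frac j{q^2}\Big)^{-1}.
\]
As $\E[|A(1)|^{2q}]=q!$, the left side of \eqref{expansion} for $N=1$ is $\frac12-\frac2{3q}+O(q^{-2})$. Since $2A(2)=X(1)^2+\sqrt2X(2)$, orthogonality of monomials gives
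\[
\frac{4^q}{(2q)!}\E[|A(2)|^{2q}]=\sum_{j=0}^q\frac1{2^jj!}\prod_{i=0}^{j-1}\Big(1-\frac1{2(q-i)}\Big)^{-1}=\exp\Big(\frac12+\frac1{4q}+O(q^{-2})\Big).
\]
Also $4^q\cG(2,q)/(2q)!=\exp(\frac4{3q}+O(q^{-2}))$. Thus $c_{10}+c_{01}=-\frac23$ and $c_{10}+\frac12c_{01}=-\frac{13}{12}$, which gives the stated values.

\section{Proof of Proposition \ref{exact}}

Let $\mathcal H$ be the space of analytic $g$ on $\D$ with $g(0)=0$, under locally uniform convergence. Put $\phi_w(z)=(z+w)/(1+\bar wz)$, and define $R_w:\mathcal H\to\mathcal H$ by
\[
R_wg(z)=g(\phi_w(z))-g(w)-q\log(1+\bar wz).
\]
We use the identity
\begin{equation}\label{mobius}
1-\phi_w(z)\overline{\phi_w(z')}=\frac{(1-|w|^2)(1-z\overline{z'})}{(1+\bar wz)(1+w\overline{z'})}.
\end{equation}
It shows that $h_{R_wg}=(h_g\circ\phi_w)/h_g(w)$ and $e^g=e^{g(w)}(1-|w|^2)^{q/2}\,T_we^{R_wg}$. In particular
\begin{equation}\label{recentre}
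|\ell(e^g)|=h_g(w)\,|\ell(T_we^{R_wg})|.
\end{equation}

By \eqref{product}, $h_G(w)^{2q}$ has mean $1$. Tilting by it adds $-q\log(1-\bar wz)$ to $G$, and so turns $R_wG$ into $G\circ\phi_w-G(w)$. By \eqref{mobius} this last process has the same covariances as $G$. Hence, for measurable $\Theta\ge0$ on $\mathcal H$,
\begin{equation}\label{symmetry}
\E[h_G(w)^{2q}\,\Theta(R_wG)]=\E[\Theta(G)].
\end{equation}

We next derive a Kac--Rice formula for the critical points of $h_G$. Put
\[
x(w)=\frac{q\bar w}{1-|w|^2}-G_0'(w),\qquad G^w(z)=G_0(z)+x(w)z.
\]
Then $\partial_w\log h_G(w)^2=X(1)-x(w)$. So the critical points are the solutions of $x(w)=X(1)$, and $G=G^w$ at each of them. Also $(R_wG)'(0)=(1-|w|^2)(X(1)-x(w))$.

Let $\Psi\ge0$ be bounded and continuous on $\mathcal H$. In \eqref{symmetry} take
\[
\Theta(g)=\epsilon^{-2}\Psi(g)\,\ind_{|g'(0)|<(1-|w|^2)\epsilon},
\]
integrate over $X(1)$ first, and let $\epsilon\to0$. Dominated convergence applies, because $e^{-|\xi|^2}|e^{\xi w}|^{2q}\le e^{q^2}$ for all $\xi\in\mathbb C$. We obtain
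\begin{equation}\label{conditioned}
\E\big[e^{-|x(w)|^2}h_{G^w}(w)^{2q}\,\Psi(R_wG^w)\big]=(1-|w|^2)^2\,\E[\Psi(G_0)].
\end{equation}
This is an equality of finite measures on $\mathcal H$, so it holds for all measurable $\Psi\ge0$.

For a real function $u$, the Jacobian determinant of $w\mapsto\partial u(w)$ is $|\partial^2u|^2-|\bar\partial\partial u|^2$. At a critical point, a holomorphic change of variable $\phi$ multiplies this by $|\phi'|^4$. Since $\phi_w'(0)=1-|w|^2$, the Jacobian of $x$ at $w$ has absolute value
\[
(1-|w|^2)^{-4}\Delta(R_wG^w),\qquad\text{where }\Delta(g)=\big|q^2-|g''(0)|^2\big|.
\]
Condition on $G_0$, recall that $X(1)$ has density $\pi^{-1}e^{-|\xi|^2}$, and apply the area formula to the map $x$. Using \eqref{conditioned}, we find for measurable $\Theta\ge0$ on $\D\times\mathcal H$ that
\begin{equation}\label{kacrice}
\E\Big[\sum_{w:\,x(w)=X(1)}h_G(w)^{2q}\,\Theta(w,R_wG)\Big]=\int_\D\E[\Delta(G_0)\Theta(w,G_0)]\,d\mu(w).
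\end{equation}

Since $\E[|A(n)|^2]=1$, almost surely $A(n)=O(n+1)$, and so $F(z)=O((1-|z|)^{-2})$. As $q>4$, the function $h_G$ tends to $0$ at the boundary and attains its supremum. By Sard's theorem $X(1)$ is almost surely a regular value of $x$. The critical points are then isolated, so there are finitely many global maxima. It follows that the sum of $\chi(R_wG)$ over the critical points $w$ is almost surely $1$.

Take $\Theta(w,g)=\chi(g)|\ell(T_we^g)|^{2q}$ in \eqref{kacrice}. By \eqref{recentre} the left side is $\E[|\ell(F)|^{2q}]$. If $\chi(G_0)>0$, then $0$ is a maximum of
\[
\log h_{G_0}(z)^2=\Re(\sqrt2X(2)z^2)-q|z|^2+O(|z|^3).
\]
This forces $D\ge0$ and $\Delta(G_0)=(q^2-1)D$. Finally, a rotation of $z$ preserves $\chi(G_0)$, $D$ and the law of $G_0$. So we may insert the average over $\alpha$ on the right side.\hfill\qed

\section{Proof of Proposition \ref{truncate}}

We begin with a bound for $\|f\|$ that does not involve $\ell$; this is the source of the uniformity in $N$. Up to a constant of modulus one, $T_wf_\alpha$ equals $(\psi')^{q/2}f\circ\psi$ with $\psi=e^{i\alpha}\phi_w^{-1}$. In these coordinates $d\alpha\,d\mu(w)$ is Haar measure on the automorphism group of $\D$. That group is unimodular, so the chain rule gives $\|T_u1\|=\|1\|=1$ for all $u\in\D$. The Bergman reproducing formula \cite[Chapter 1]{HKZ} states that
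\[
f=(q-1)\int_\D f(u)(1-|u|^2)^{q/2}\,T_u1\;d\mu(u)
\]
for analytic $f$ with $\int|f(u)|(1-|u|^2)^qd\mu(u)<\infty$. Minkowski's inequality now gives
\begin{equation}\label{minimal}
\|f\|\le(q-1)\int_\D|f(u)|(1-|u|^2)^{q/2}d\mu(u).
\end{equation}

In particular $\|z^k\|\ll_kq^{-k/2}$. We have $A_0(1)=0$, and $A_0(k)$ is a polynomial of degree at most $k/2$ in $X(2),\dots,X(k)$. So on $\cB$,
\begin{equation}\label{delta}
\sum_{k=2}^K|A_0(k)|\,\|z^k\|\le\delta:=C_K\frac{\log q}q,\qquad\text{and hence}\quad\|P_K\|^{2q}\le q^{2C_K}.
\end{equation}

Write $h=h_{G_0}$ and $\chi=\chi(G_0)$, and define
\[
Y=\max\Big(1,\sup_{k\ge2}\frac{|X(k)|}k\Big),\qquad U=(q-1)\int_{|u|>1/2}h(u)\,d\mu(u).
\]
Let $\cE$ be the event that $Y\le q/32$ and $U\le(3/4)^{q/8}$. We first dispose of its complement. The variance of $G_0(u)$ is at most that of $G(u)$, so $\E[h(u)^q]\le(1-|u|^2)^{q^2/4}$. By Minkowski's inequality, $[U]_q\ll(3/4)^{q/4}$. Also $\P[Y>y]\ll e^{-y^2}$. Therefore $\P[\cE^c]\ll e^{-cq^2}$ for an absolute $c>0$.

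When $\chi>0$ we have $h\le1$, so $\E[\chi h(u)^{4q}]\le\E[h(u)^q]$. By \eqref{minimal} and Minkowski's inequality,
\[
\E[\chi\|F_0\|^{4q}]^{1/(4q)}\le(q-1)\int_\D(1-|u|^2)^{q/16}d\mu(u)\ll1.
\]
Since $0\le\chi D\le2\chi$, Cauchy--Schwarz shows that $\cE^c$ contributes $\ll e^{O(q)-cq^2/2}$ to our expectation.

Now suppose that $\cE$ holds. The coefficients of $F_0$ are bounded in modulus by those of $\exp(Y\sum_{k\ge2}\sqrt k\,z^k)$, and this function is at most $e^{4Yz^2}$ for $0\le z\le\frac12$. Evaluating it at $\rho=1/(2\sqrt Y)$ gives $|A_0(k)|\le e\rho^{-k}$. Treating $|u|\le\rho$ and $|u|>\rho$ separately, we also find
\[
|F_0(u)-P_K(u)|\le e\,(4Y|u|^2)^{(K+1)/2}e^{4Y|u|^2}\qquad(|u|\le\tfrac12).
\]
Insert this in \eqref{minimal}, using $e^{4Y|u|^2}(1-|u|^2)^{q/2-2}\le e^{-q|u|^2/4}$. The region $|u|>\frac12$ contributes at most $U+O_K(q^{K/2}(3/4)^{q/2})$. Hence
\[
\|F_0-P_K\|\ll_K(Y/q)^{(K+1)/2}.
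\]
The argument applies also to $P_1=1$, and gives $\|F_0\|=1+O(Y/q)$. So on $\cE$,
\begin{equation}\label{onE}
\|F_0\|^{2q}\le e^{O(Y)},\qquad\big|\|F_0\|^{2q}-\|P_K\|^{2q}\big|\le q^{(1-K)/2}e^{O_K(Y)}.
\end{equation}

Next we check that $\chi=1$ with high probability. On $\cE$ we have $\log h(u)\le(4Y-q/2)|u|^2<0$ for $0<|u|\le\frac12$. The variable $A_0(n)$ is the average of $A(n)$ over $X(1)$, so $\E[|A_0(n)|^2]\le1$. Thus, outside an event of probability $O((3/4)^{q/2})$, we have $|A_0(n)|\le(4/3)^{q/4}(n+1)$ for all $n$. In that case
\[
h(u)\le4(4/3)^{q/4}(1-|u|^2)^{q/2-2}<1\qquad(|u|\ge\tfrac12).
\]
So the event $\cE'=\cE\cap\cB\cap\{\chi=1\}$ fails with probability $O_K(e^{-(\log q)^2})$.

All exponential moments of $Y$ are finite. By \eqref{onE} and Cauchy--Schwarz we may therefore discard $\cE\setminus\cE'$, and replace $F_0$ by $P_K$ on $\cE'$, with a total error $O_K(q^{(1-K)/2})$. By \eqref{delta} we may then enlarge $\cE'$ to $\cB$. This proves the displayed formula in the proposition.

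The bound $\ll1$ follows from \eqref{onE} and our estimate on $\cE^c$. For the bound $\gg1$, take $K=2$ and restrict to $\cE'\cap\{Y\le2\}$. This event has probability $\gg1$, and on it $D\|F_0\|^{2q}\gg1$.\hfill\qed

\section{Proof of Proposition \ref{taylor}}

Here $\ell$ extracts the coefficient of $z^N$, and implied constants may depend on $K$. For $w\ne0$ put $\Lambda_k(w)=\ell(T_wz^k)/\ell(T_w1)$. Then $\Lambda_k(e^{i\theta}w)=e^{ik\theta}\Lambda_k(w)$, and $\Lambda_k$ is real on $(0,1)$. Let $t$ be independent of the $X(k)$, with density on $(0,1)$ proportional to $t^{qN}(1-t)^{q^2-2}$. This is the law of $|w|^2$ under $(q^2-1)I^{-1}|\ell(T_w1)|^{2q}d\mu(w)$. Writing $\Lambda_k=\Lambda_k(\sqrt t)$, rotation invariance gives
\begin{equation}\label{beta}
\E\big[\ind_\cB D\|P_K\|^{2q}\big]=\E\big[\ind_\cB D\,|1+\Xi|^{2q}\big],\qquad\Xi=\sum_{k=2}^KA_0(k)\Lambda_k.
\end{equation}

For $w=\sqrt t$, differentiation shows that
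\[
(1-t)\,z\frac d{dz}T_wz^k=kw\,T_wz^{k-1}+(k(1+t)+qt)\,T_wz^k+(q+k)w\,T_wz^{k+1}.
\]
Apply $\ell$, noting that $\ell(zf')=N\ell(f)$, and put
\[
a=\frac1q,\qquad\lambda_k=q\Lambda_k,\qquad\eta=\frac{N-(N+q)t}{\sqrt t},\qquad\sigma=\frac{1+t}{q\sqrt t}.
\]
We obtain $\lambda_1=\eta$, and
\begin{equation}\label{recurrence}
(1+a)\lambda_2=(a\eta-\sigma)\eta-1,\qquad(1+ka)\lambda_{k+1}=(a\eta-k\sigma)\lambda_k-ka\lambda_{k-1}\quad(k\ge2).
\end{equation}

We now change variables so that $N$ and $q$ enter only through two small parameters. Put
\[
y=\frac1{N(N+q)},\qquad b=\frac{(2N+q)\sqrt y}q,\qquad t=\frac N{N+q}\,e^{-x\sqrt y}.
\]
Then $y=b^2-4a^2$ and $b\ll q^{-1/2}$. With $C=\cosh(x\sqrt y/2)$, substitution gives
\[
\eta=\frac2{\sqrt y}\sinh\frac{x\sqrt y}2,\qquad\sigma=bC+\frac{y\eta}2,\qquad\frac{1-t}{\sqrt t}=q\sqrt y\Big(C+\frac{b\eta}2\Big).
\]
In particular $\eta$, $C$ and $\sigma$ are entire functions of $(a,b,x)$. The density of $x$ is proportional to $t^{qN+1}(1-t)^{q^2-2}$. It is log-concave, and its logarithmic derivative is $-(\eta+\sigma)/(C+b\eta/2)$. So it is proportional to $\Theta_0e^{-x^2/2}$, where
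\[
\Theta_0=\exp\Big(\frac{x^2}2-\int_0^x\frac{\eta+\sigma}{C+b\eta/2}\,dx'\Big)
\]
and the integrand is evaluated at $x'$. Next put $S=\sum_{k=2}^KA_0(k)\lambda_k$ and $S^*=\sum_{k=2}^K\overline{A_0(k)}\lambda_k$, and define
\[
\Theta_1=\Theta_0\,\frac{1-2a^2|X(2)|^2}{1-a^2}\exp\Big(\frac{\log(1+aS)+\log(1+aS^*)}a+\sqrt2\Re X(2)\Big).
\]

Regard $\Theta_0$ and $\Theta_1$ as functions of complex $a$ and $b$, with $x\in\mathbb R$ and the $X(k)$ fixed. Let $R=2+|x|+\sum_{k=2}^K|X(k)|$ and $\epsilon=\max(|a|,|b|)$. Suppose that $\epsilon\le cR^{-K-2}$, for a small $c=c(K)>0$. Then $\eta=x+O(\epsilon^2R^3)$, $C=1+O(\epsilon^2R^2)$ and $\sigma=O(\epsilon)$. By \eqref{recurrence}, $\lambda_2=-1+O(\epsilon R^2)$, and $\lambda_k=O(\epsilon R)$ for $3\le k\le K$. Consequently
\[
\log\Theta_0=O(\epsilon R^3),\qquad S=-X(2)/\sqrt2+O(\epsilon R^{K+2}),
\]
and similarly for $S^*$. So in this polydisc $\Theta_0$ and $\Theta_1$ are holomorphic and $O(1)$, and both equal $1$ at the origin. By Cauchy's estimates, their Taylor coefficients of degree $j$ are $O_j(R^{(K+2)j})$. In half the polydisc, the remainder after the terms of degree less than $K$ is $O(\epsilon^KR^{(K+2)K})$.

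Return to the true values of $a$ and $b$. If $\cB$ holds and $|x|\le\log q$, then $R\ll\log q$, so these estimates apply. In particular $t<1$ and $\Theta_0=1+o(1)$ for $|x|\le\log q$. Log-concavity then gives $\P[|x|>\log q]\ll e^{-(\log q)^2/2}$.

We check that the range $|x|>\log q$ is negligible in \eqref{beta}. Fix values of the $X(k)$ for which $\cB$ holds. Since $\E[|\Lambda_k|^{2q}]=\|z^k\|^{2q}$, Minkowski's inequality and \eqref{delta} show that the mean of $|\Xi|^{2q}$ over $t$ is at most $\delta^{2q}$. Considering whether or not $|\Xi|\le4\delta$, we have
\[
|1+\Xi|^{2q}\le(1+4\delta)^{2q}+\big(|\Xi|/(2\delta)\big)^{2q}.
\]
So this range contributes $\ll q^{O(1)}e^{-(\log q)^2/2}+4^{-q}$.

It follows that, up to an error $O(q^{-K/2})$, the quantity \eqref{beta} equals
\[
\int_{|x|\le\log q}\E\big[\ind_\cB\,\Theta_1e^{-\sqrt2\Re X(2)}\big]e^{-x^2/2}dx\bigg/\int_{|x|\le\log q}\Theta_0\,e^{-x^2/2}dx.
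\]
Insert the Taylor expansions. The coefficients grow at most polynomially in $R$, so we may then drop the conditions $\cB$ and $|x|\le\log q$. The numerator and denominator become fixed real polynomials in $(a,b)$, with errors $O(q^{-K/2})$. The ratio of their constant terms is $\E[e^{-\sqrt2\Re X(2)}]=\sqrt e$.

Finally, consider the substitution $(b,x,X(k))\mapsto(-b,-x,(-1)^kX(k))$. It changes the signs of $\eta$ and $\sigma$, and it multiplies both $\lambda_k$ and $A_0(k)$ by $(-1)^k$. It therefore preserves $\Theta_0$, $\Theta_1$ and the Gaussian weights. So both polynomials are even in $b$. Since $b^2=y+4a^2$, they are polynomials in $(a,y)$, and expanding their quotient gives $Q_K$. This proves the proposition, and completes the proofs of Theorems \ref{main}--\ref{general}.\hfill\qed

\end{document}
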